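\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{cor2}{Corollary 2}
\newtheorem*{cor3}{Corollary 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Classification of Nakashima-Zelevinsky parapolytopes]{Convex-geometric Demazure operators and the classification of Nakashima-Zelevinsky parapolytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

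\begin{document}

\begin{abstract}
Fujita showed that if a Nakashima-Zelevinsky polytope is a parapolytope, then it is a lattice polytope which can be built from a point by Kiritchenko's Demazure operators. We prove that this hypothesis is also necessary for the operators to be applicable, and we determine all reduced words and all dominant weights, in every Lie type, which satisfy it. In particular, outside type $G_2$, a weight admits a suitable word exactly when it is supported on nodes whose coefficient in the highest root is at most two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The polyhedral realization of Nakashima and Zelevinsky \cite{NZ,Nak1} presents a highest weight crystal as the set of lattice points of a rational polytope. Fujita and Naito \cite{FN} identified this polytope with a Newton-Okounkov body of the flag variety. In another direction, Kiritchenko \cite{Kir} introduced operators on polytopes which imitate the Demazure character formula. She asked whether the objects which they produce from a point are true polytopes (\cite[Sect.~3.3]{Kir}; see also \cite{HY}). Fujita \cite{Fuj} showed that the two constructions agree under a hypothesis on the shape of the polytope. Here we show that his hypothesis is necessary, and we find all cases in which it holds.

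Let $\mathfrak g$ be a simple Lie algebra; the semisimple case reduces to this one by taking products. We label the set $I$ of nodes of the Dynkin diagram as in Bourbaki. Fix a reduced word $\bi=(i_1,\dots,i_N)$ for the longest element $w_0$ and a dominant integral weight $\lambda$. Put $\lambda_i=\langle\lambda,h_i\rangle$ and $\supp\lambda=\{i\mid\lambda_i>0\}$. Let $\Delta_\bi(\lambda)\subset\R^N$ be the Nakashima-Zelevinsky polytope in the coordinates of \cite{Fuj}. Its lowest weight vertex $\mathbf x_\lambda$ has $k$-th coordinate $\langle s_{i_{k+1}}\cdots s_{i_N}\lambda,h_{i_k}\rangle$. Define $\hat{\boldsymbol\lambda}=(\hat\lambda_{i_1},\dots,\hat\lambda_{i_N})$ by $\sum_k\hat\lambda_{i_k}\alpha_{i_k}=\lambda$, and put $\mathbf a_\lambda=\hat{\boldsymbol\lambda}-\mathbf x_\lambda$.

Fujita's theorem \cite[Theorem 1]{Fuj} says that if $\Delta_\bi(\lambda)$ is a parapolytope, then it is a lattice polytope, the left-hand side below is well-defined, and
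\begin{equation}\label{e:fujita}
D^{(N)}_{i_N}\cdots D^{(1)}_{i_1}(\mathbf a_\lambda)=\hat{\boldsymbol\lambda}-\Delta_\bi(\lambda).
\end{equation}
See Section \ref{s:operators} for the terminology. He checked the hypothesis for one word in each classical type and for both words in type $G_2$. He also gave a word in type $A_3$ for which the operators cannot be applied.

To state our result, let $\bi_\lambda$ be the subword of $\bi$ formed by the positions at which $\mathbf x_\lambda$ is nonzero. A word is \emph{adapted} if any two adjacent nodes alternate in it. An adapted reduced word for $w_0$ defines a partial order on $I$, generated by the following rule: of two adjacent nodes, the one whose last occurrence comes earlier is the smaller. We call a subset of $I$ \emph{allowed} if it is empty or appears in this table.
\[
\begin{array}{l|l}
A_n,\ G_2&\text{all subsets}\\
B_n,\ C_n&\text{all singletons}\\
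D_n\ (n\ge4)&\text{all singletons, and all pairs containing $n-1$ or $n$}\\
E_6&\{1\},\{2\},\{3\},\{5\},\{6\},\ \{1,6\},\{1,2\},\{2,3\},\{2,5\},\{2,6\}\\
E_7&\{1\},\{2\},\{6\},\{7\},\ \{1,2\},\{1,7\}\\
E_8&\{1\},\{8\}\\
F_4&\{1\},\{4\}
\end{array}
\]

\begin{thm1}[Theorem \ref{t:main}]
For every reduced word $\bi$ for $w_0$ and every dominant integral weight $\lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta_\bi(\lambda)$ is a parapolytope.
\item[(b)] $D^{(N)}_{i_N}\cdots D^{(1)}_{i_1}(\mathbf a_\lambda)$ is well-defined.
\item[(c)] $D^{(N)}_{i_N}\cdots D^{(1)}_{i_1}(\mathbf a_\lambda)$ is weakly well-defined, that is, the fibers on which each operator acts are boxes.
\item[(d)] There is an adapted reduced word $\bi'$ for $w_0$ such that $\bi'_\lambda$ and $\bi_\lambda$ agree up to commutations, and such that every antichain for the order of $\bi'$ contained in $\supp\lambda$ is allowed.
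\end{enumerate}
When they hold, so does \eqref{e:fujita}.
\end{thm1}

Two special cases have short statements.

\begin{cor2}
Suppose that $\mathfrak g$ is not of type $G_2$. There is a word $\bi$ for which $\Delta_\bi(\lambda)$ is a parapolytope if and only if, for every $i\in\supp\lambda$, the coefficient of $\alpha_i$ in the highest root is at most $2$.
\end{cor2}

\begin{cor3}
Let $\lambda$ be regular. The words satisfying the conditions of Theorem {\rm1} are those adapted to the following orientations of the Dynkin diagram.
\begin{enumerate}
\item[(i)] In types $A_n$ and $G_2$, all orientations.
\item[(ii)] In types $B_n$, $C_n$ and $D_n$, the orientations whose sources and sinks are all leaves. There are $2$, $2$ and $6$ of these, respectively.
\end{enumerate}
In types $E_6$, $E_7$, $E_8$ and $F_4$ there is no such word.
\end{cor3}

Thus Kiritchenko's operators build lattice Newton-Okounkov polytopes for certain partial flag varieties of every exceptional type, but never for the full flag varieties of types $E$ and $F$. We do not classify the Nakashima-Zelevinsky polytopes which are merely lattice polytopes. Example \ref{ex:nonlattice} shows that not all of them are.

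The proof uses the operators on linear forms introduced in \cite{NZ,Nak1}. Hoshino \cite{Hos} and Kanakubo-Nakashima \cite{KN} used these operators to compute explicit inequalities, in the latter case for all adapted words of classical type. The positive statement in type $A$ can be read off from \cite{KN}. Our inequalities for adapted words are close to those which Zelikson \cite{Zel}, following Reineke \cite{Rei}, obtains from hammocks in the Auslander-Reiten quiver. For (d)$\Rightarrow$(a) in types $B$, $C$ and $G_2$, we reduce to the examples recorded in \cite{Fuj}.

Sections \ref{s:operators} and \ref{s:crystals} collect what we need about the operators and about polyhedral realizations. Section \ref{s:adapted} contains the computation which produces the table. The theorem and its corollaries are proved in Section \ref{s:main}.

\section{Demazure operators on parapolytopes}\label{s:operators}

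We write $c_{ij}=\langle\alpha_j,h_i\rangle$, and $i\sim j$ if $c_{ij}<0$. Given a word $(j_1,\dots,j_r)$, we call $j_k$ the \emph{color} of the position $k$ and of the coordinate $x_k$ on $\R^r$. The unit vectors are denoted by $\be_k$, and the coefficient of $x_k$ in an affine form $\phi$ by $\phi_k$.

An \emph{$i$-fiber} of a convex polytope $P\subset\R^r$ is a nonempty subset obtained by fixing all coordinates of colors other than $i$. We say that $P$ is \emph{$i$-boxed} if every $i$-fiber is a box $\prod_{j_k=i}[\mu_k,\nu_k]$. A \emph{parapolytope} \cite{Kir} is a polytope which is $i$-boxed for all $i$.

Suppose that $P$ is full-dimensional. A \emph{facet form} is an affine form which is nonnegative on $P$ and cuts out a facet; we consider these up to positive scalars. By looking at the fiber through a general point of a facet, we see that $P$ is $i$-boxed if and only if each facet form involves at most one variable of color $i$. In this case $\mu_k$ is a convex, and $\nu_k$ a concave, piecewise affine function of the variables of the other colors. The facet forms with $\phi_k>0$ are the forms $x_k-g$, where $g$ is an affine piece of $\mu_k$. Those with $\phi_k<0$ arise in the same way from $\nu_k$.

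Now take the word $\bi$, and let $i=i_k$. Let $P$ be an $i$-boxed polytope on which $x_k$ is constant. For each $i$-fiber put
\begin{equation}\label{e:length}
\ell=-\sum_{i_l\ne i}c_{i,i_l}x_l-\sum_{i_l=i}(\mu_l+\nu_l).
\end{equation}
If $\ell\ge0$ on all fibers, then $D^{(k)}_i(P)$ is obtained by adding the segment $[0,\ell]\be_k$ to each fiber. Otherwise $D_i^{(k)}(P)$ is a signed sum of polytopes which takes negative values, and hence is not a polytope; see \cite[Sect.~2]{Fuj}.

\begin{defi}
Put $P_0=\{\mathbf a\}$ and $P_k=D^{(k)}_{i_k}(P_{k-1})$. As in \cite{Fuj}, we say that $P_N$ is \emph{well-defined} if $P_0,\dots,P_{N-1}$ are parapolytopes and $P_N$ is a convex polytope. We say that it is \emph{weakly well-defined} if $P_{k-1}$ is an $i_k$-boxed convex polytope for $1\le k\le N$.
\end{defi}

\section{Polyhedral realizations}\label{s:crystals}

All our statements are trivial for $\lambda=0$, so we assume $\lambda\ne0$. The involution $-w_0$, on weights and on $I$, is denoted by $*$.

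It is convenient to let words act from left to right. For a reduced word $\bj=(j_1,\dots,j_r)$, put
\[
\lambda^{(k)}=s_{j_k}\cdots s_{j_1}\lambda,\qquad m_k=\langle\lambda^{(k-1)},h_{j_k}\rangle\ge0,\qquad\bm=(m_1,\dots,m_r).
\]
We call the position $k$ \emph{active} if $m_k>0$. Throughout, we assume that $\lambda^{(r)}=w_0\lambda$. Then every color has an active position.

Let $k^-$ and $k^+$ be the previous and the next position of color $j_k$. If there is none, we set $k^-=0$ or $k^+=r+1$, and call $k$ a \emph{first} or a \emph{last} position. With $x_{r+1}=0$, define
\[
\beta_k^+=x_k+\sum_{k<l<k^+}c_{j_k,j_l}x_l+x_{k^+},\qquad
\beta_k^-=\begin{cases}\beta^+_{k^-}&\text{if }k^->0,\\-\lambda_{j_k}+\sum_{l<k}c_{j_k,j_l}x_l+x_k&\text{if }k^-=0.\end{cases}
\]
From the definition of $\bm$ we get
\begin{equation}\label{e:betam}
\beta_k^-(\bm)=0\ \text{ for all }k,\qquad\beta_k^+(\bm)=\lambda^*_{j_k}\ \text{ for last }k.
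\end{equation}

Let $k_1<\dots<k_d$ be the positions of color $i$. For $x\in\Z^r$, define $\sigma_0,\dots,\sigma_{d+1}$ by
\[
\sigma_{d+1}=0,\qquad\sigma_p-\sigma_{p+1}=\beta^+_{k_p}(x),\qquad\sigma_{p-1}-\sigma_p=\beta^-_{k_p}(x)\qquad(1\le p\le d).
\]
Put $\tilde f_ix=x+\be_{k_p}$, where $p$ is the smallest index at which $\sigma$ is maximal. Put $\tilde e_ix=x-\be_{k_p}$, where $p$ is the largest such index. In both cases the result is undefined if $p\in\{0,d+1\}$. These are mutually inverse partial maps. Let $X=X_\bj(\lambda)$ be the set generated from the origin by the $\tilde f_i$. We identify $\R^k$ with $\R^k\times\{0\}\subset\R^r$, and write $\op$ for reversal.

\begin{prop}[{\cite{Nak1,Nak2,FN}; see also \cite[Sect.~3]{Fuj}}]\label{p:known}\leavevmode
\begin{enumerate}
\item The set $X\subset\Z_{\ge0}^r$, with weight function $\lambda-\sum x_k\alpha_{j_k}$, is the crystal $\mathcal B(\lambda)$. On $X$, the number $\sigma_{d+1}$ is never the unique maximum. The extremal element of weight $\lambda^{(k)}$ is $(m_1,\dots,m_k,0,\dots,0)$.
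\item There is a rational convex polytope $\nabla=\nabla_\bj(\lambda)$ with $X_\bj(n\lambda)=n\nabla\cap\Z^r$ for all $n\ge1$. We have $\nabla_\bj(\lambda)+\nabla_\bj(\lambda')\subset\nabla_\bj(\lambda+\lambda')$ and $\Delta_\bi(\lambda)=\nabla_{\bi^\op}(\lambda)^\op$.
\item Let $k\le r$. For $x\in\Z_{\ge0}^k$ write $f^x=f_{j_k}^{x_k}\cdots f_{j_1}^{x_1}$, and let $v_\lambda\in V(\lambda)$ be a highest weight vector. Then $x\in X$ if and only if $f^xv_\lambda$ is not in the span of the vectors $f^yv_\lambda$ with $y\in\Z^k_{\ge0}$ lexicographically greater than $x$.
\end{enumerate}
\end{prop}

Part (3) restates the main theorem of \cite{FN}. That theorem identifies the realization $X\cap\Z^k$ of a Demazure crystal with the set of leading exponents of the matrix coefficients of $\exp(t_kf_{j_k})\cdots\exp(t_1f_{j_1})v_\lambda$.

By Weyl's dimension formula, $\dim\nabla$ is the number of active positions. The extremal elements in (1) span a space of this dimension, so the inactive coordinates vanish on $\nabla$. Deleting them does not change the action of the operators on $X$. A commutation of letters only permutes the coordinates. Hence $\nabla$ depends only on the commutation class of the active subword.

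\begin{lem}\label{l:basic}\leavevmode
\begin{enumerate}
\item If $x\in\nabla$, then $(x_1,\dots,x_k,0,\dots,0)\in\nabla$ for all $k$.
\item The map $x\mapsto(\bm-x)^\op$ takes $\nabla_\bj(\lambda)$ onto $\nabla_{\bj^\op}(\lambda^*)$, and exchanges the forms $\beta^\pm$ with the forms $-\beta^\mp$.
\item Let $x\in X$. If $k$ is a first position, then $\beta^-_k(x)\le0$, and $x+\be_k\in X$ when the inequality is strict. If $k$ is a last position, then $\beta_k^+(x)\ge0$, and $x-\be_k\in X$ when the inequality is strict.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After dilating, we may assume $x\in X$. Suppose that a relation as in Proposition \ref{p:known}(3) excludes $(x_1,\dots,x_k)$. Multiplying it by $f_{j_r}^{x_r}\cdots f_{j_{k+1}}^{x_{k+1}}$ gives a relation which excludes $x$.

(2) The statement on forms follows from \eqref{e:betam}. So the map reverses the sequences $\sigma$, up to an additive constant, and exchanges $\tilde e_i$ with $\tilde f_i$. It remains to note that $X$ is generated from $\bm$ by the $\tilde e_i$.

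(3) Let $k$ be the first position of color $i$, and put $c=x_k-\beta_k^-(x)$. The vector $f^{(x_1,\dots,x_{k-1})}v_\lambda$ is killed by $e_i$ and has $h_i$-weight $c$. Since $f^xv_\lambda\ne0$, we get $x_k\le c$.

Suppose that $x_k<c$ and that $f^{x+\be_k}v_\lambda$ is a combination of vectors $f^yv_\lambda$ with $y>x+\be_k$. Apply $e_i$ to this relation. Each $e_if^yv_\lambda$ is a combination of the vectors $f^{y-\be_l}v_\lambda$ with $j_l=i$, and $y-\be_l>y-\be_k$ for $l>k$. We find that $(x_k+1)(c-x_k)f^xv_\lambda$ is a combination of vectors $f^yv_\lambda$ with $y>x$. This contradicts $x\in X$. The statement for last positions follows by (2).
\end{proof}

Following \cite{NZ,Nak1}, for an affine form $\phi$ we put
\[
S_k\phi=\phi-\phi_k\beta_k^+\ \text{ if }\phi_k\ge0,\qquad S_k\phi=\phi-\phi_k\beta_k^-\ \text{ if }\phi_k\le0.
\]
The next proposition is a variant of their argument.

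\begin{prop}\label{p:criterion}
Let $\Xi$ be a finite set of rational affine forms, and let $\Sigma\subset\R^r$ be the set on which they are all nonnegative. Assume that:
\begin{enumerate}
\item[(i)] $0\in\Sigma$;
\item[(ii)] $S_k\phi\ge0$ on $\Sigma$ for all $\phi\in\Xi$ and all $k$;
\item[(iii)] $\beta_k^-\le0$ on $\Sigma$ for all first positions $k$;
\item[(iv)] the last nonzero coordinate of each nonzero point of $\Sigma$ is positive.
\end{enumerate}
Then $\Sigma=\nabla$.
\end{prop}

\begin{proof}
Let $x\in\Sigma\cap\Z^r$. If $\tilde f_ix=x+\be_k$, then $\beta_k^-(x)\le-1$. Hence $\phi(\tilde f_ix)\ge S_k\phi(x)\ge0$ whenever $\phi_k<0$, and so $\tilde f_ix\in\Sigma$. The same argument applies to $\tilde e_i$. In particular $X\subset\Sigma$.

If $x\ne0$, then some $\tilde e_ix$ is defined, by (iii) and (iv). An infinite sequence of such steps would give $\Sigma$ a nonzero recession direction with nonpositive coordinates, contrary to (i) and (iv). So the steps end at the origin, and $x\in X$. Applying this to $n\lambda$ and $n\Sigma$ for all $n$ proves the proposition.
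\end{proof}

\section{Adapted words and antichains}\label{s:adapted}

\subsection{Slices}

Let $Q$ be an orientation of the Dynkin diagram. Write $i\preceq j$ if there is a directed path from $i$ to $j$. Choose $\xi\colon I\to\Z$ with $\xi_j=\xi_i+1$ for each arrow $i\to j$.

A \emph{slice} is a function $\eta\colon I\to\Z$ with $\eta_i\equiv\xi_i\pmod2$ and $|\eta_i-\eta_j|=1$ for $i\sim j$. It defines an orientation and an order in the same way as $\xi$. To \emph{advance} a source $j$ of $\eta$ is to add $2$ to $\eta_j$; we give this step the label $(j,\eta_j)$. A word is \emph{adapted to $Q$} if it is a sequence of advances starting from $\xi$. Every slice $\eta\ge\xi$ is reached by such a word. An adapted word in the sense of the introduction, containing all colors, is adapted to the orientation given by the order of first occurrences.

For every $Q$ there is a reduced word for $w_0$ adapted to $Q$; see \cite{Spe}. It ends at a slice $\xi'$, and its letters are labeled by
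\[
\Gamma=\{(j,t)\mid\xi_j\le t<\xi'_j,\ t\equiv\xi_j\ (\mathrm{mod}\ 2)\}.
\]
Advancing $j$ conjugates the Coxeter element of the orientation by $s_j$. Hence the orientation of $\xi'$, which records the order of last occurrences, is $Q^*$.

By continuing to advance beyond $\xi'$, we extend the numbers $m_k$ to all labels. They satisfy the mesh relation
\begin{equation}\label{e:mesh}
m(j,t)+m(j,t+2)=-\sum_{i\sim j}c_{ji}\,m(i,t+1).
\end{equation}
They are nonnegative on $\Gamma$ and nonpositive at the labels $(j,\xi'_j)$. For regular $\lambda$ these inequalities are strict, so $Q$ determines the word up to commutations.

Let $H\subset\Gamma$ be the set of active labels. For $\eta\ge\xi$, let $u_\eta$ be the product of the $s_j$ over all $(j,t)\in H$ with $t<\eta_j$, earlier letters acting first. If $j$ is a source of $\eta$ and $k=(j,\eta_j)$, then
\begin{equation}\label{e:greedy}
\langle u_\eta\lambda,h_j\rangle=m_k\ \text{ if }k\in\Gamma,\qquad\langle u_\eta\lambda,h_j\rangle\le0\ \text{ if }k\notin\Gamma.
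\end{equation}
Indeed, in the second case the remaining letters of $H$ can only increase this pairing, and they lead to $w_0\lambda$. Since all its letters are active, $u_\eta$ is the shortest element taking $\lambda$ to $u_\eta\lambda$. It therefore maps the positive coroots orthogonal to $\lambda$ bijectively onto those orthogonal to $u_\eta\lambda$.

\subsection{Tripods}

Let $\mathfrak g$ be of type $D$ or $E$, with trivalent node $o$. We order the three arms as follows:
\[
D_n:\ (n-1),\ (n-3,\dots,1),\ (n);\qquad E_n:\ (3,1),\ (5,\dots,n),\ (2).
\]
A \emph{tripod} is a subtree $M\subset I$ with three leaves $v_1,v_2,v_3$, one on each arm. The \emph{star slice} at $(o,t)\in\Gamma$ is $\eta_v=t+\dist(o,v)$. Let $m^s$ be the function $m$ for the fundamental weight $\varpi_s$, and write $m^s(v)=m^s(v,\eta_v)$. Put
\[
d^s=m^s(o),\qquad g^s=\bigl(d^s-m^s(v_a)\bigr)_{a=1,2,3},\qquad|g^s|=g^s_1+g^s_2+g^s_3.
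\]
A set $U\subset I$ \emph{covers} $M$ if $g^s\ge0$ and $|g^s|\le d^s$ for all $s\in U$, and all three entries of $\sum_{s\in U}g^s$ are positive.

\begin{lem}\label{l:tripod}\leavevmode
\begin{enumerate}
\item Let $T$ be a minimal non-allowed antichain of $Q$. Then $T$ covers some tripod $M$ on some star slice. Moreover, we can arrange that for all $s\in T$ we have $|g^s|=d^s$, and $m^s$ is constant on $M\setminus\{v_1,v_2,v_3\}$.
\item If $U$ covers a tripod on a star slice, then $U$ contains a non-allowed antichain.
\end{enumerate}
\end{lem}

\begin{proof}
Number the nodes of an arm $1,\dots,l$ going away from $o$. Give $o$ the number $0$, and assign the value $0$ to $l+1$. Form the multiset in which the \emph{digit} $p\in\{1,\dots,l+1\}$ has multiplicity $m^s(p-1)-m^s(p)$. The three multisets, each of size $d^s$, make up the \emph{state} of $s$. Thus $g_a^s$ counts the digits on the $a$-th arm which do not exceed the number of $v_a$.

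Write $t=\xi_s+\dist(s,o)+2\tau_s$. On the slice $\xi$, the function $m^s$ is the indicator function of $\{v\succeq s\}$. By \eqref{e:mesh}, we have $d^s=0$ for $\tau_s<0$. For $\tau_s=0$ we have $d^s=1$; the digit is $l+1-\dist(s,o)$ on an arm containing $s$, and $l+1$ on the other arms.

The relation \eqref{e:mesh} also gives the rule for increasing $\tau_s$ by one. Let $z$ be the total number of digits $1$. Lower every digit by one, with $1$ turning into $l+1$. Then add $d^s-z$ to the multiplicity of $l+1$ on each arm.

In type $D_n$, with $b=n-2$, the states for $\tau=0,1,\dots$ are
\begin{align*}
s\le n-2:&\quad2|s|2,\quad\text{then }12\,|\,s-\tau,\,b+1-\tau\,|\,12\ \text{ for }0<\tau<s,\quad\text{then }1|b+1-s|1;\\
s=n-1,\,n:&\quad1|b-\tau|2\ \text{ and }\ 2|b-\tau|1\ \text{ alternately, for }0\le\tau<b.
\end{align*}
Here $n-1$ starts with the first form and $n$ with the second.

In type $E$ the states of the allowed nodes are as follows. When $d^s=2$, the third multiset is $12$ and is omitted. The nodes $6$ and $5$ of $E_6$ are obtained from $1$ and $3$ by exchanging the first two arms.
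{\small\[
\begin{array}{cc|l}
E_6&1&1|3|2,\ \ 3|2|1,\ \ 2|1|2,\ \ 1|3|1\\
&2&3|3|1,\ \ 2|2|2,\ \ 13|13,\ \ 2|2|1,\ \ 1|1|2\\
&3&2|3|2,\ \ 13|23,\ \ 23|12,\ \ 12|13,\ \ 1|2|1\\\hline
E_7&1&1|4|2,\ \ 3|3|1,\ \ 2|2|2,\ \ 13|14,\ \ 2|3|1,\ \ 1|2|2,\ \ 3|1|1\\
&2&3|4|1,\ \ 2|3|2,\ \ 13|24,\ \ 23|13,\ \ 12|24,\ \ 13|13,\ \ 2|2|1,\ \ 1|1|2\\
&6&3|2|2,\ \ 23|14,\ \ 12|34,\ \ 13|23,\ \ 23|12,\ \ 12|14,\ \ 1|3|1\\
&7&3|1|2,\ \ 2|4|1,\ \ 1|3|2,\ \ 3|2|1,\ \ 2|1|2,\ \ 1|4|1\\\hline
E_8&1&1|5|2,\ \ 3|4|1,\ \ 2|3|2,\ \ 13|25,\ \ 23|14,\ \ 12|35,\ \ 13|24,\ \ 23|13,\ \ 12|25,\ \ 13|14,\\
&&2|3|1,\ \ 1|2|2,\ \ 3|1|1\\
&8&3|1|2,\ \ 2|5|1,\ \ 1|4|2,\ \ 3|3|1,\ \ 2|2|2,\ \ 13|15,\ \ 2|4|1,\ \ 1|3|2,\ \ 3|2|1,\ \ 2|1|2,\ \ 1|5|1
\end{array}
\]}

Every other node of $E_n$ reaches a state $23|pp'$ with $1<p<p'$. This happens at $\tau=1$ for the nodes $4$, $5$ $(n\ge7)$ and $6$ $(n=8)$; at $\tau=2$ for $3$ $(n\ge7)$; and, in $E_8$, at $\tau=3$ for $2$ and at $\tau=4$ for $7$. The next state is
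\begin{equation}\label{e:three}
123\,|\,p-1,\,p'-1,\,n-3\,|\,122.
\end{equation}

All these states occur with $(o,t)\in\Gamma$. Indeed, $m^s$ is nonzero at some label of color $o$ in $\Gamma$, and $m^s(o,\xi'_o)\le0$. After each complete list above, the next nonzero value of $d^s$ is negative. So these lists contain all states in $\Gamma$ with $d^s>0$.

Nodes $s,s'$ on different arms are incomparable if and only if
\[
-\dist(s,o)<\tau_s-\tau_{s'}<\dist(s',o).
\]
In type $D_n$, nodes $s<s'\le n-2$ are incomparable if and only if $0<\tau_{s'}-\tau_s<s'-s$.

(1) We specify the star slice. In each case, $v_a$ is the node numbered by the smallest digit on the $a$-th arm among the states of $T$. The assertions can then be read from the states.

In type $D_n$, either $T=\{s<s'\}$ with $s'\le n-2$, or $T=\{s,n-1,n\}$. Take $\tau_s=0$. In type $E$, if $T$ is a singleton, take the state \eqref{e:three}. Up to the symmetry of $E_6$, the remaining sets are listed below, with one choice of $(\tau_s)_{s\in T}$ for each possible system of differences.
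\[
\begin{array}{cl|l}
E_6&\{3,5\}&(1,1)\\
&\{3,6\}&(2,2),\ (1,0)\\
&\{1,2,6\}&(0,0,0),\ (1,1,0),\ (0,1,1),\ (2,3,2)\\\hline
E_7&\{1,6\}&(0,1),\ (2,2),\ (5,4)\\
&\{2,6\}&(3,3),\ (2,1)\\
&\{2,7\}&(4,4),\ (3,2),\ (2,0)\\\hline
E_8&\{1,8\}&(8,9),\ (7,7),\ (5,4),\ (4,2),\ (3,0)
\end{array}
\]

(2) Let $s\prec s'$. On $\xi$, the function $m^s-m^{s'}$ is the indicator function of a subtree. By \eqref{e:mesh}, advances act on its values by simple reflections. So its values on the star slice are the coefficients of a root. A root either lies in one arm or, up to sign, is positive and weakly decreasing along every arm. Hence $g^s$ and $g^{s'}$ are comparable componentwise.

It follows that a minimal covering subset $T\subset U$ is an antichain, and $d^s>0$ for $s\in T$. Suppose that $T$ is allowed. Then $d^s\le2$, so $T=\{s,s'\}$, where $d^s=2$ and $g^s$ has two positive entries. Also, no state with three digits $1$ occurs, since $|g|\le d$.

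In type $D_n$, the node $s'$ is $n-1$ or $n$. The digits $1$ then force $g^s_2=g^{s'}_2=0$, a contradiction.

In type $E$, up to symmetry, only the following cases remain:
\begin{itemize}
\item $E_6$, with $(s,s')=(3,2)$ and $\tau_s=\tau_{s'}\in\{1,2\}$;
\item $E_7$, with $(s,s')=(2,1)$, $2\le\tau_s\le4$ and $1\le\tau_{s'}\le4$.
\end{itemize}
Here $g_a^s=0$ for one $a\in\{1,2\}$, and the state of $s$ has a digit $2$ on that arm. So $v_a$ has number $1$, and the state of $s'$ needs a digit $1$ on the arm $a$. In the given ranges this happens only for a state with three digits $1$, which is excluded.
\end{proof}

\section{Main result}\label{s:main}

\subsection{Statement}

By Lemma \ref{l:basic}(2), we have $\mathbf x_\lambda-\Delta_\bi(\lambda)=\nabla_\bi(\lambda^*)$, and $\bi_\lambda$ is the active subword of $\bi$ for $\lambda^*$. Since $\sum_k(\mathbf a_\lambda)_k\alpha_{i_k}=w_0\lambda$, moving the origin to $\mathbf a_\lambda$ adds $\lambda_i^*$ to the formula \eqref{e:length}. Finally, $*$ preserves the table of allowed sets, and exchanges the orders of first and last occurrences.

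We may therefore exchange $\lambda$ with $\lambda^*$ and state Theorem 1 as follows. Let $\mathsf D_k$ be the operator $D^{(k)}_{i_k}$ with $\lambda_{i_k}$ added to $\ell$. From now on, $\ell$ includes this term.

\begin{thm}\label{t:main}
The following are equivalent, and they imply $\mathsf D_N\cdots\mathsf D_1(0)=\nabla_\bi(\lambda)$.
\begin{enumerate}
\item[(a)] $\nabla_\bi(\lambda)$ is a parapolytope.
\item[(b)] $\mathsf D_N\cdots\mathsf D_1(0)$ is well-defined.
\item[(c)] $\mathsf D_N\cdots\mathsf D_1(0)$ is weakly well-defined.
\item[(d)] Up to commutations, $\bi$ has the same active subword as a reduced word for $w_0$ adapted to some orientation $Q$, and every antichain of $Q$ contained in $\supp\lambda$ is allowed.
\end{enumerate}
\end{thm}

\subsection{Equivalence of (a), (b) and (c)}

Put $F_k=\nabla\cap\R^k$. The lattice points of $F_k$ are stable under the Kashiwara operators of the color $i$ of $k$.

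Suppose that $k$ is inactive and that $F_{k-1}=F_k$ is $i$-boxed. By $\mathfrak{sl}_2$-symmetry, the corners $\mu$ and $\nu$ of a rational $i$-fiber have opposite $h_i$-weights. The sum of these two weights is $2\ell$. So $\ell=0$ and $\mathsf D_k(F_{k-1})=F_k$.

We may thus work with the active subword, which we denote by $\bj=(j_1,\dots,j_r)$. Now $F_k$ is full-dimensional in $\R^k$. Lemma \ref{l:basic}(3) gives the following for $l\le k$.
\begin{equation}\label{e:boundary}
\begin{minipage}{0.85\textwidth}
If $l$ is a first position, then $-\beta_l^-$ is the only facet form of $F_k$ with $\phi_l<0$. If $l$ is a last position of $\bj$, then $\beta_l^+|_{\R^k}$ is the only facet form of $F_k$ with $\phi_l>0$.
\end{minipage}
\end{equation}

Put $\kappa_l=x_l+x_{l^+}-\beta_l^+$; this form involves no variable of color $j_l$. We call $F_k$ \emph{$i$-interlaced} if it is $i$-boxed and
\[
\mu_l+\nu_{l^+}=\kappa_l\qquad\text{whenever }j_l=i\text{ and }l^+\le k.
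\]
This identity says that $S_l$ and $S_{l^+}$ are inverse bijections between the facet forms with $\phi_l>0$ and those with $\phi_{l^+}<0$. It is a numerical counterpart of \cite[Proposition 5.1]{Fuj}.

\begin{lem}\label{l:step}
Let $i=j_k$ and $q=k^-$. If $F_{k-1}$ is $i$-interlaced, then $F_k=\mathsf D_k(F_{k-1})$, and $F_k$ is $i$-interlaced. The facet forms of $F_k$ are $x_k$, some facet forms of $F_{k-1}$, and the following \emph{new} forms: $-\beta_k^-$ if $q=0$, and otherwise $S_q\psi$ for all facet forms $\psi$ of $F_{k-1}$ with $\psi_q>0$.
\end{lem}

\begin{proof}
For $q=0$ this is Lemma \ref{l:basic}(1) and (3). Let $q>0$. By interlacing and \eqref{e:boundary}, the formula for $\ell$ reduces to $\ell=\kappa_q-\mu_q$. By Lemma \ref{l:basic}(1), $F_k$ and $F_{k-1}$ have the same projection along the color $i$. It suffices to compare fibers over rational interior points of this projection. After dilating, we may assume that the two fibers are lattice polytopes. Let $\Pi$ be the fiber of $F_{k-1}$.

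At the corner $\mu$ of $\Pi$, we have $\beta_l^-=\mu_l-\nu_l<0$ for the positions $l\le q$ of color $i$, and $\beta_k^-=-\ell$. If $\ell<0$, then $\tilde e_i$ would lower $x_q$ below $\mu_q$. Hence $\ell\ge0$.

Put $[\mu_k,\nu_k]=[0,\ell]$. On $\Pi\times[0,\ell]$ we have $\beta_l^-\ge x_l-\nu_l$ and $\beta_l^+\le x_l-\mu_l$ for all $l\le k$ of color $i$. So the lattice points of this box are stable under $\tilde e_i$ and $\tilde f_i$. The same holds for the fiber of $F_k$. In both sets, $\tilde e_i$ is defined at every point with $x_k>0$. Thus both sets are generated by $\tilde f_i$ from the lattice points of $\Pi$, and they coincide. The remaining assertions follow from $\nu_k=\kappa_q-\mu_q$.
\end{proof}

\begin{lem}\label{l:other}
Let $i=j_k\ne j$, and let $F_{k-1}$ be both $i$-interlaced and $j$-interlaced.
\begin{enumerate}
\item If $F_k$ is $j$-boxed, then it is $j$-interlaced.
\item If $j$ does not occur after $k$, then $F_k$ is $j$-boxed.
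\end{enumerate}
\end{lem}

\begin{proof}
Let $q=k^-$. We begin with an observation.
\begin{itemize}
\item[($\dagger$)] Suppose that $j\sim i$, that $q<l<l^+<k$ with $j_l=j$, and that a new form $\phi$ has $\phi_{l^+}\le0$. Then some new form has positive coefficients at both $l$ and $l^+$.
\end{itemize}
Indeed, we must have $q>0$ and $\phi=S_q\psi$ with $\psi_{l^+}<0$. The form $S_qS_{l^+}\psi$ is as required.

(1) Let $j_l=j$ and $l^+<k$. We first show that $S_l\phi\ge0$ on $F_k$ for each facet form $\phi$ with $\phi_l>0$. This is clear unless $\phi$ is new. In that case $\phi_{l^+}=0$, so ($\dagger$) shows that $\beta_k^-$ does not involve $x_l$. Hence $\phi=S_q\psi$ with $\psi_l=\phi_l$. Now $\psi'=S_l\psi$ is a facet form of $F_{k-1}$ with $\psi'_q\ge\psi_q>0$. Therefore $S_l\phi=\psi'-\psi_q\beta_q^+$ is a convex combination of $\psi'$ and $S_q\psi'$, and is nonnegative on $F_k$. This proves
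\[
\delta_l:=\kappa_l-\mu_l-\nu_{l^+}\ge0.
\]

Suppose that some $\delta_l$ is positive on a fiber over a rational interior point. Take $l$ maximal, and dilate so that the fiber is a lattice box. Let $y$ be its corner with coordinates $\mu$ up to $l$ and $\nu$ after $l$. For the positions $p\le k$ of color $j$, we have $\beta_p^-(y)<0$ if $p\le l^+$, and $\beta_p^-(y)>0$ if $p>l^+$.

Hence $\tilde f_jy$ is defined, and it raises either $x_{l^+}$ or a coordinate after $k$. Raising a coordinate after $k$ does not change the signs above. Since $X$ is finite, repeated application of $\tilde f_j$ eventually raises $x_{l^+}$. By Lemma \ref{l:basic}(1) we get $y+\be_{l^+}\in F_k$, contrary to $y_{l^+}=\nu_{l^+}$.

(2) Let $p$ be the last position of color $j$. Suppose that a facet form $\phi$ of $F_k$ involves two variables of color $j$. Then $\phi$ is new, $j\sim i$ and $q<p$. By \eqref{e:boundary} we have $\phi_p\le0$, so $\phi=S_q\psi$ with $\psi_p<0$. Any other variable of color $j$ in $\phi$ comes from $\beta_q^+$, and so $q<p^-$. Now ($\dagger$) gives a facet form with positive coefficients at $p^-$ and $p$. This contradicts \eqref{e:boundary}.
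\end{proof}

If $F_k$ is $j$-boxed, then so is $F_{k-1}$. Lemmas \ref{l:step} and \ref{l:other}(1) therefore give the following by induction. If $F_{l-1}$ is $j_l$-boxed for all $l\le k$, then $F_k=\mathsf D_k\cdots\mathsf D_1(0)$, and $F_k$ is $j$-interlaced whenever it is $j$-boxed.

This proves (a)$\Rightarrow$(b), which is Fujita's implication, and (b)$\Rightarrow$(c) is trivial. Under (c), the same induction identifies the successive polytopes with the $F_k$. If $p$ is the last position of color $j$, then $F_p$ is $j$-boxed by Lemma \ref{l:step}. So are $F_{p+1},\dots,F_r$, by Lemma \ref{l:other}(2). Hence (c)$\Rightarrow$(a). With \eqref{e:boundary}, we have also shown the following.
\begin{equation}\label{e:closure}
\begin{minipage}{0.85\textwidth}
If $\nabla$ is a parapolytope, then it is interlaced in all colors, and each $S_k$ sends every facet form of $\nabla$ to a facet form or to zero.
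\end{minipage}
\end{equation}

\begin{prop}\label{p:monotone}
If $\nabla_\bi(\lambda)$ is a parapolytope and $\supp\lambda'\subset\supp\lambda$, then $\nabla_\bi(\lambda')$ is a parapolytope.
\end{prop}

\begin{proof}
We use the word $\bj$ for both weights. Let $\bm'$ be the vector $\bm$ for $\lambda'$. For a facet form $\phi$ of $\nabla_\bj(\lambda)$ with linear part $\bar\phi$, put $\phi'=\bar\phi+\max\{0,-\bar\phi(\bm')\}$.

By \eqref{e:betam}, this takes the forms in \eqref{e:boundary} to their analogues for $\lambda'$. It also commutes with adding multiples of $\beta_k^+$ when $k^+\le r$. By \eqref{e:closure}, the forms $\phi'$ satisfy (i)--(iii) of Proposition \ref{p:criterion} for $\lambda'$.

We have $\bm'\in n\nabla_\bj(\lambda)$ for large $n$, by Proposition \ref{p:known}(2). So $\phi'=\phi$ whenever $\phi(0)=0$. These forms cut out the cone spanned by $\nabla_\bj(\lambda)$, which lies in $\R_{\ge0}^r$. This gives (iv). Hence the forms $\phi'$ define $\nabla_\bj(\lambda')$, and each involves at most one variable of each color.
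\end{proof}

\subsection{Proof that (a) implies (d)}

Assume that $\nabla$ is a parapolytope. We first construct the adapted word.

\begin{lem}\label{l:gap}
Let $p<p'$ be consecutive positions of color $j$ in $\bj$, and let $i\sim j$ be a color which does not occur between them. Let $v$ lie in the component of $I\setminus\{j\}$ containing $i$. Then:
\begin{enumerate}
\item $\lambda_v^{(l)}=0$ for $p\le l<p'$;
\item there are consecutive positions $q<q'$ of color $v$ with $q<p<p'<q'$;
\item the only neighbor of $v$ occurring between $q$ and $q'$ is the one on the path from $v$ to $j$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $v=i$. Indeed, by (3) we can then repeat the argument with $q,q'$ and any other neighbor of $i$.

We use the following fact. If $\chi\in W\lambda$ and $\chi_i\chi_j<0$, then $s_i\chi+s_j\chi-\chi$ is not a weight of $V(\lambda)$. This holds because its squared length is $|\lambda|^2+2\chi_i\chi_j(\alpha_i,\alpha_j)>|\lambda|^2$.

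Let $\chi=\lambda^{(p)}$, and suppose that $\chi_i>0$. Put $y=\tilde f_i^{\chi_i}(m_1,\dots,m_p,0,\dots,0)$. Then $\kappa_p(y)=0$, so interlacing gives $\mu_p\le0$ at $y$. Thus $y-m_p\be_p\in X$. Its weight is $s_i\chi+s_j\chi-\chi$, which is impossible.

Next let $\chi=\lambda^{(p'-1)}$, and suppose that $\chi_i<0$. Put $y=\tilde e_i^{-\chi_i}(m_1,\dots,m_{p'-1},0,\dots,0)$. Then $\kappa_p(y)=m_p+m_{p'}$, so $\nu_{p'}\ge m_{p'}$ at $y$. The point $y+m_{p'}\be_{p'}\in X$ gives the same contradiction.

Hence $\lambda_i^{(p)}\le0\le\lambda_i^{(p'-1)}$. These inequalities hold for every word in the commutation class of $\bj$.

We now choose words in this class. Consider the maximal factor of $\bj$ which contains $p,p'$ and no letter $i$. Let $K$ be the component of $I\setminus\{i\}$ containing $j$. Within the factor, the letters outside $K$ commute with those in $K$. Move all of them before $p$, and call the resulting value of $\lambda_i^{(p)}$ the number $a$. Alternatively, move all of them after $p'$, and call the resulting value of $\lambda_i^{(p'-1)}$ the number $b$. Here $p,p'$ continue to denote the same two letters. Then $a\le0\le b$, whereas
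\[
a-b=\sum|c_{i,j_l}|\,m_l\ge0,
\]
the sum being over the letters of the factor outside $K$. So $a=b=0$, and the factor contains no neighbor of $i$ other than $j$. This proves (1).

It follows that $\lambda_i^{(p-1)}<0<\lambda_i^{(p')}$. As $\lambda$ is dominant and $\lambda^{(r)}$ is antidominant, $i$ occurs before $p$ and after $p'$. This proves (2) and (3).
\end{proof}

Let $Q$ be the orientation given by first occurrences in $\bj$. We enlarge $\bj$ to a word adapted to $Q$. At step $k$, advance once each node strictly below $j=j_k$ in the current slice; we call these letters \emph{inserted}. Then advance $j$.

We claim that for each arrow $i\to j$ in the slice at the start of step $k$, Lemma \ref{l:gap} applies to $i$ and the positions $k^-<k$. Every letter inserted at step $k$ is then one of the nodes $v$ of that lemma. We argue by induction on $k$.

By induction and Lemma \ref{l:gap}(2), no color is inserted before its first occurrence in $\bj$. So if $k^-=0$, there is no arrow $i\to j$, by the definition of $Q$. Let $k^->0$. If $j$ has not been inserted since step $k^-$, then the arrow $i\to j$ shows that $i$ has not occurred since that step.

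Otherwise, consider the last insertion of $j$, say at step $l$. Let $j^\circ$ be the neighbor of $j$ toward $j_l$. By Lemma \ref{l:gap}(3), $j^\circ$ is the only neighbor of $j$ occurring in $\bj$ between $k^-$ and $k$. It was advanced after $j$, so the current arrow is $j\to j^\circ$. Thus $i\ne j^\circ$, and the claim follows.

By Lemma \ref{l:gap}(1), each inserted letter fixes the current weight. By \eqref{e:greedy}, the letters of $\bj$ therefore receive labels in $H$. Since $|H|=r$, they exhaust $H$. This proves the first half of (d).

\medskip
Now suppose that $\supp\lambda$ contains a non-allowed antichain, and let $T$ be a minimal one. We may assume that $\bi$ is adapted to $Q$ and, by Proposition \ref{p:monotone}, that $\supp\lambda=T$. We will exhibit a facet form with two variables of the same color.

We first produce a family of facet forms, in any type. Let $\lambda_i=0$, and write $s_{j_k}\cdots s_{j_1}h_i=\sum_vM^k_vh_v$. This is a positive coroot for all $k$. Let $p$ be the first position of color $v$ after $k$, or $r+1$ if there is none, and put
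\[
\zeta_v^k=-\sum_{k<l<p}c_{v,j_l}x_l-x_p,\qquad\psi^k=\sum_vM_v^k\zeta_v^k.
\]
For $j=j_k$ we have $\zeta_j^{k-1}=-x_k$ and $\zeta_j^k=x_k-\beta_k^+$, while $\zeta_v^k=\zeta_v^{k-1}+c_{vj}x_k$ for $v\ne j$. It follows that the coefficient of $x_k$ in $\psi^{k-1}$ is $M_j^k\ge0$, and that $\psi^k=S_k\psi^{k-1}$. The form $\psi^0$ is a facet form by \eqref{e:boundary}. By \eqref{e:closure}, every nonzero $\psi^k$ is a facet form.

\emph{Types $D$ and $E$.} Take the star slice $\eta$ and the tripod $M$ from Lemma \ref{l:tripod}(1). The function $m=\sum_s\lambda_sm^s$ is positive on $M$. As $m\le0$ on $\xi'$, we see by moving out from $o$ that $(v,\eta_v)\in H$ for all $v\in M$.

Put $g=\sum_s\lambda_sg^s$. The pairing $\langle u_\eta\lambda,h_v\rangle$ is $|g|$ at $o$, is $-g_a<0$ at $v_a$, and is zero elsewhere on $M$. So $h_M=\sum_{v\in M}h_v$ is orthogonal to $u_\eta\lambda$. It is not a sum of two or more positive coroots orthogonal to $u_\eta\lambda$, since the summand containing $o$ must contain all three leaves. Hence $h_M=u_\eta h_i$ for some $i$ with $\lambda_i=0$.

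Commute the letters of $u_\eta$ to the front of $\bj$. The corresponding form $\psi^k$ shows that
\begin{equation}\label{e:fork}
2x_{o,\eta_o}-x_{v_1,\eta_{v_1}}-x_{v_2,\eta_{v_2}}-x_{v_3,\eta_{v_3}}
\end{equation}
is a facet form.

Let $k_0,k_1,\dots,k_p$ be the labels on $\eta$ along one arm of $M$, starting from $o$. Apply $S_{k_p},\dots,S_{k_1}$ to \eqref{e:fork}, in this order. When $S_{k_l}$ is applied, the coefficient at $k_l$ is $-1$, and there is a negative coefficient on another arm. So $k_l$ is not a first position, by \eqref{e:boundary}. The step adds $\beta_{k_l}^-$, which contains $x_{k_l^-}-x_{k_{l-1}}$.

We arrive at a facet form with coefficient $1$ at both $k_0$ and $k_1^-$. By \eqref{e:boundary}, $k_0$ is not a last position. Applying $S_{k_0}$ gives a facet form containing $x_{k_1^-}+x_{k_1}$. This is the desired contradiction.

\emph{Types $C_n$ and $F_4$.} Fold $D_{n+1}$ onto $C_n$. Fold $E_6$ onto $F_4$ by sending $\{1,6\},\{3,5\},\{4\},\{2\}$ to $1,2,3,4$. In both cases $c_{ij}=\sum_{\tilde\jmath\mapsto j}\tilde c_{\tilde\imath\tilde\jmath}$. Lift $\xi$ and the numbers $\lambda_i$ to symmetric data. Then $m$ and $H$ lift as well, and the map $h_{\tilde\imath}\mapsto h_i$ intertwines $\prod_{\tilde\jmath\mapsto j}s_{\tilde\jmath}$ with $s_j$.

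The preimage of $T$ is a minimal non-allowed antichain. So the argument above, applied upstairs, gives a tripod whose coroot maps to some $u_\eta h_i$ with $\lambda_i=0$. Thus \eqref{e:fork}, with folded variables identified, is a facet form. The same contradiction follows if we use the arm fixed by the folding.

\emph{Type $B_n$.} Replace $\lambda$ by $2\lambda$, and then halve $\lambda_n$ and the coordinates of color $n$. This turns the operators $\mathsf D_k$ of type $B_n$ into those of type $C_n$. Since (a) and (c) are equivalent, this case follows from the previous one.

\subsection{Proof that (d) implies (a)}

We may assume that $\bi$ is adapted to $Q$. Suppose first that $\mathfrak g$ is simply-laced. For a subtree $B$, write $h_B=\sum_{v\in B}h_v$.

\begin{lem}\label{l:thin}
If $\eta\ge\xi$, $i\in I$ and $u_\eta h_i$ is positive, then $u_\eta h_i=h_M$ for a subtree $M$.
\end{lem}

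\begin{proof}
For an arrow $v\to v'$ of $\eta$ inside $M$, delete that edge from $M$, and call the component containing $v'$ a \emph{head}. We prove the lemma by induction on advances, together with the assertion that
\begin{equation}\label{e:head}
\langle u_\eta\lambda,h_B\rangle<0\qquad\text{for every head }B.
\end{equation}
A coroot which has become negative stays negative, because the word is reduced. For $\eta=\xi$ we have $M=\{i\}$.

Let $j$ be a source. Since $\langle u_\eta\lambda,h_M\rangle=\lambda_i\ge0$, \eqref{e:head} shows that $\langle u_\eta\lambda,h_j\rangle>0$ if $j\in M\ne\{j\}$. By \eqref{e:greedy}, an advance with label outside $H$ therefore changes neither $M$ nor its heads.

Consider an advance with label in $H$ which keeps the coroot positive. Suppose that $j$ has at most two neighbors in $M$. Then $s_j$ adds $j$ as a leaf, removes it as a leaf, or fixes $h_M$. Each new head $B'$ is either $\{j\}$ or satisfies $h_{B'}=s_jh_B$ for an old head $B$. So \eqref{e:head} persists.

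It remains to exclude the case in which $j=o$ has three neighbors in $M$. In that case, advance sources other than $o$ until the star slice is reached. The neighbors of $o$ are not advanced. So $M$ is still a tripod, and \eqref{e:head} still holds.

For $v\in M$, the complement of the path $[o,v]$ in $M$ is a nonempty disjoint union of heads. Hence $\langle u_\eta\lambda,h_{[o,v]}\rangle>0$. Applying \eqref{e:greedy} along these paths, we find that $(v,\eta_v)\in H$, and that $m^s(v)=\langle u_\eta\varpi_s,h_{[o,v]}\rangle$ for $s\in\supp\lambda$.

Let $B_1,B_2,B_3$ be the arms of $M$. Then
\[
g_a^s=-\langle\varpi_s,u_\eta^{-1}h_{B_a}\rangle,\qquad|g^s|=d^s-\delta_{si}.
\]
By \eqref{e:head}, each $u_\eta^{-1}h_{B_a}$ is a negative coroot which is not orthogonal to $\lambda$. So $\supp\lambda$ covers $M$. By Lemma \ref{l:tripod}(2), this contradicts (d).
\end{proof}

We now write down inequalities for $\nabla\subset\R^H$. Put $x_k=0$ for $k\notin H$. For $k=(j,t)$, write $k\pm2=(j,t\pm2)$ and
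\[
\gamma_k=x_k+x_{k+2}-\sum_{v\sim j}x_{v,t+1}-\delta_{t+2,\xi_j}\lambda_j.
\]
For $k\in H$, the forms $\beta_k^\pm$ of the active word are
\begin{equation}\label{e:refine}
\beta_k^+=\gamma_k+\sum_z\gamma_z,\qquad\beta_k^-=\gamma_{k-2}+\sum_z\gamma_{z-2}.
\end{equation}
Here $z$ runs over the labels of color $j$ in $\Gamma\setminus H$ between $k$ and $k^+$, and between $k^-$ and $k$, respectively.

Whenever $u_\eta h_i=h_M$ is positive, define a \emph{primal form}
\[
\phi_{\eta,i}=\lambda_i+\sum_{v\in M}\Bigl(\sum_{v'\to v}x_{v',\eta_{v'}}-x_{v,\eta_v}\Bigr),
\]
with arrows taken in $\eta$. There are finitely many such forms, and each involves at most one variable of each color. We have $\phi_{\xi,i}=-\gamma_{i,\xi_i-2}$. Suppose that advancing $j$, with label $k$, changes $(\eta,M)$ to $(\eta',M')$. Then
\begin{equation}\label{e:advance}
\phi_{\eta',i}=\phi_{\eta,i}-\gamma_k\ \text{ if }j\in M',\qquad\phi_{\eta',i}=\phi_{\eta,i}\ \text{ if }j\notin M'.
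\end{equation}

\begin{lem}\label{l:primal}
Let $\phi=\phi_{\eta,i}$ be a primal form, and let $k=(j,t)\in H$.
\begin{enumerate}
\item $\phi(0)\ge0$ and $\phi(\bm)=0$.
\item If $\phi_k>0$, then $\phi-\phi_k\gamma_k$ is primal.
\item If $\phi_k<0$, then $\phi-\phi_k\gamma_{k-2}$ is primal or zero.
\item For $z\in\Gamma\setminus H$, the form $-\gamma_z$ is primal.
\item Some primal form has a negative coefficient at $k$ and involves no later variable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $\phi(0)=\lambda_i$. By \eqref{e:betam}, the forms $\gamma$ vanish at $\bm$, except that $\gamma_{v,\xi'_v-2}(\bm)=\lambda_v^*$. Suppose that this last form is subtracted in \eqref{e:advance}. The coefficient of $h_v$ in the coroot is then $1$, and it does not change afterward. So $u_{\xi'}h_i$ is positive, and
\[
0\le\lambda_i=\langle w_0\lambda,u_{\xi'}h_i\rangle\le-\lambda_v^*.
\]
Hence $\lambda_v^*=0$.

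(2) We have $t=\eta_j$. The coefficient $\phi_k$ is the number of $v\in M$ with $j\to v$, minus $1$ if $j\in M$. So $M$ contains such a node $v$.

Advance once each node strictly below $j$ in $\eta$, obtaining a subtree $M'\ni v$. Now advance $j$. The new coefficient of $h_j$ is $\phi_k$ plus the number of advanced neighbors of $j$ in $M'$. By Lemma \ref{l:thin}, $\phi_k=1$ and there are no such neighbors. As $M'$ is connected, it contains none of the nodes advanced before $j$. By \eqref{e:advance}, the resulting form is $\phi-\gamma_k$.

(3) Here $t=\eta_j$, $\phi_k=-1$ and $j\in M$. No node strictly above $j$ in $\eta$ lies in $M$.

If $t>\xi_j$, lower $\eta$ by $2$ at all nodes strictly above $j$, and then at $j$. The slices remain $\ge\xi$. By \eqref{e:advance}, the resulting form is $\phi+\gamma_{k-2}$.

If $t=\xi_j$, then $j$ has never been advanced, so $i=j$. Each neighbor of $j$ has been advanced at most once. Those which have been advanced lie above $j$, and hence outside $M$. So the subtree has been $\{j\}$ throughout, and $\phi=\phi_{\xi,j}=-\gamma_{k-2}$.

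(4) Let $z=(v,\eta_v)$, where $v$ is a source of a slice $\eta\ge\xi$. The simple coroot $h_v$ is orthogonal to $u_\eta\lambda$. So $h_v=u_\eta h_i$ for some $i$ with $\lambda_i=0$. After advancing $v$, the corresponding form is $-\gamma_z$.

(5) If $t=\xi_j$, take $\phi_{\xi,j}$. Otherwise put $\eta_v=\max\{\xi_v,\,t-\dist(j,v)\}$. Every node $v$ with $\eta_v>\xi_v$, and every neighbor of such a node, is $\preceq j$ in $\eta$. In particular $j$ is a sink.

The weight $u_\eta^{-1}\varpi_j$ is not antidominant. Indeed, $(u_\eta\lambda,\varpi_j)$ is not the minimum of $(w\lambda,\varpi_j)$ over $W$, since the active letter $k$ is still to come. So some $u_\eta h_i$ has a positive coefficient at $j$. Its subtree $M$ is contained in $\{v\mid\eta_v>\xi_v\}\cup\{i\}$, and hence in $\{v\preceq j\}$. The form $\phi_{\eta,i}$ is as required.
\end{proof}

The word $\bi^\op$ is adapted to the opposite of $Q^*$, so the pair $(\bi^\op,\lambda^*)$ also satisfies (d). Pull back its primal forms by $x\mapsto(\bm-x)^\op$, and call the results \emph{dual forms}. By Lemmas \ref{l:basic}(2) and \ref{l:primal}(4), $\gamma_{z-2}$ is a dual form for $z\in\Gamma\setminus H$.

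Let $\Xi$ be the set of primal and dual forms. We check the conditions of Proposition \ref{p:criterion}.
\begin{itemize}
\item Condition (i) follows from Lemma \ref{l:primal}(1).
\item By \eqref{e:refine} and Lemma \ref{l:primal}(2)--(4), $S_k\phi$ is a nonnegative combination of elements of $\Xi$ when $\phi$ is primal. By symmetry the same holds when $\phi$ is dual. This is (ii).
\item For a first position $k$ of color $j$, the form $-\beta_k^-$ is the sum of $\phi_{\xi,j}$ and some forms $-\gamma_z$ with $z\in\Gamma\setminus H$. This gives (iii).
\item By Lemma \ref{l:primal}(1) and (5), for each $k$ there is a dual form with no constant term, a positive coefficient at $k$, and no earlier variable. This gives (iv).
\end{itemize}
Hence $\Xi$ defines $\nabla$, which is therefore a parapolytope.

\medskip
It remains to treat the other types. In type $G_2$ every $\Delta_\bi(\lambda)$ is a parapolytope, by \cite{Nak1}; see \cite[Example 3]{Fuj}.

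In types $B_n$, $C_n$ and $F_4$, condition (d) makes $\supp\lambda$ a chain. So $\xi$ agrees on $\supp\lambda$ with a slice whose orientation is linear. By \eqref{e:greedy}, advancing a source of $\xi$ outside $\supp\lambda$ does not change $H$. Repeating this leads to the largest slice with the given values on $\supp\lambda$. Hence $H$ depends only on these values, and we may assume that $Q$ is linear. By Lemma \ref{l:basic}(2), it suffices to treat one of the two linear orientations.

In types $B_n$ and $C_n$, the word $(n,n-1,\dots,1)^n$ gives a parapolytope for every $\lambda$, by \cite{Hos}; see \cite[Example 3]{Fuj}.

In type $F_4$, take $\xi=(0,1,2,3)$. By Proposition \ref{p:monotone}, we may assume that $\supp\lambda=\{1,4\}$. Write $a_t,b_t,c_t,d_t$ for $x_{1,t},\dots,x_{4,t}$. By \eqref{e:mesh}, the active variables are
\[
a_0,a_4,a_6,a_{10};\qquad b_1,b_3,\dots,b_{11};\qquad c_2,c_4,\dots,c_{12};\qquad d_3,d_7,d_9,d_{13}.
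\]
Let $\Xi$ consist of $\lambda_1-a_0$, $d_{13}$, and the following four families:
{\small\begin{align*}
&a_0-b_1,\ \ b_3-a_4,\ \ c_4-b_5,\ \ b_5-c_6,\ \ a_6-b_7,\ \ b_9-a_{10},\ \ c_{10}-b_{11},\ \ b_{11}-c_{12};\\[2pt]
&2b_1-c_2,\ \ c_2-2b_3,\ \ d_3-c_4,\ \ c_6-d_7,\ \ 2b_7-c_8,\ \ c_8-2b_9,\ \ d_9-c_{10},\ \ c_{12}-d_{13};\\[2pt]
&a_4,\ \ b_5-a_6,\ \ c_6-b_7,\ \ b_7+d_7-c_8,\ \ d_7-b_9,\ \ b_7-d_9,\ \ c_8-b_9-d_9,\ \ b_9-c_{10},\ \ a_{10}-b_{11};\\[2pt]
&\lambda_4+\{c_2-d_3,\ \ 2b_3-c_4,\ \ 2a_4+c_4-2b_5,\ \ c_4-2a_6,\ \ 2a_4-c_6,\\
&\qquad\qquad2b_5-2a_6-c_6,\ \ c_6-2b_7,\ \ d_7-c_8,\ \ -d_9\}.
\end{align*}}
Each family, together with zero, is closed under all $S_k$. In the first two, these operators link consecutive forms. The last two are also chains, except that their fourth to seventh forms make a square.

Conditions (i) and (iii) of Proposition \ref{p:criterion} can be read from the list. Each variable is the earliest variable, with positive coefficient, of a listed form without constant term; this gives (iv). So $\Xi$ defines $\nabla$. No listed form has two variables of the same color. This completes the proof of Theorem \ref{t:main}.\qed

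\subsection{Consequences}

\begin{proof}[Proof of Corollary {\rm2}]
Outside type $G_2$, the allowed singletons are exactly the nodes with coefficient at most $2$ in the highest root. This gives necessity. For the converse, orient the diagram away from the node $n$ in type $E_n$, and away from the node $1$ in the other types. For this orientation, every antichain consisting of such nodes is allowed.
\end{proof}

\begin{proof}[Proof of Corollary {\rm3}]
For regular $\lambda$ we have $\bi_\lambda=\bi$. So (d) says that $\bi$ is adapted and that all antichains are allowed. Types $E$ and $F$ have non-allowed singletons. In types $B_n$ and $C_n$, the order must be total.

In type $D_n$, the nodes $1,\dots,n-2$ must form a chain, which leaves two choices. An antichain $\{s,n-1,n\}$ then exists exactly when $n-2$ is a source or a sink. This leaves three choices for the last two edges.
\end{proof}

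Proposition \ref{p:monotone} also removes two of the three hypotheses of \cite[Theorem 2]{Fuj}. If $\Delta_\bi(\lambda+\lambda')$ is a parapolytope, then so are $\Delta_\bi(\lambda)$ and $\Delta_\bi(\lambda')$. That theorem then gives $\Delta_\bi(\lambda+\lambda')=\Delta_\bi(\lambda)+\Delta_\bi(\lambda')$, and the same equality for lattice points.

Finally, the integrality statement in Fujita's theorem does need some hypothesis.

\begin{ex}\label{ex:nonlattice}
In type $C_3$, take $\lambda=\varpi_2$ and $\bj=(2,3,2,1,2,3,2)$. The fourteen points of $X_\bj(\varpi_2)$ are
\begin{gather*}
0000000,\ 1000000,\ 1100000,\ 1001000,\ 1110000,\ 1101000,\ 1111000,\\
1101100,\ 1112000,\ 1111100,\ 1112100,\ 1111110,\ 1112110,\ 1112111.
\end{gather*}
They all satisfy $x_5\le x_2$. On the other hand, $X_\bj(2\varpi_2)$ contains
\[
\tilde f_2^2\tilde f_1^2\tilde f_3\tilde f_2^2(0)=(2,1,0,2,2,0,0).
\]
Hence $\nabla_\bj(\varpi_2)$ is not a lattice polytope.
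\end{ex}

\end{document}
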